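# Which Networks of Stochastic Differential Equations Can Be Learnt?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a sparse linear diffusion on $p$ nodes from one trajectory, with no assumption on incoherence, conditioning or mixing. Every stable network with integer weights and bounded row sums can be recovered in polynomial time from a trajectory of length $O(\log p)$, uniformly over sufficiently high sampling rates.

Both hypotheses are needed. For stable networks with real weights started from rest, the time complexity is $\Theta(p)$, even at bounded degree. For unstable networks with integer weights it is logarithmic, but no efficient algorithm comes within a polynomial of the statistical bound, assuming the hardness of sparse noisy parities. With neither hypothesis, no finite observation time suffices.

**keywords:** Gaussian processes, structure learning, system identification, time complexity, statistical–computational gaps.

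## 1 Introduction and main results

A matrix $A\in\mathbb R^{p\times p}$ defines a directed graph on $[p]$, with an edge from $j$ to $i$ whenever $A_{ij}\ne0$. It also defines a diffusion
$$dx(t)=Ax(t)\,dt+db(t),\tag{1}$$
where $b$ is a standard Brownian motion independent of $x(0)$. One trajectory is observed on $[0,T]$, and the graph is to be recovered.

Bento, Ibrahimi and Montanari [1] asked how the required time $T$ grows with $p$, in particular for efficient algorithms. They showed that $\ell_1$-regularized least squares succeeds with $T=O(\log p)$ on a stationary trajectory, under three conditions. The stationary covariance must be well conditioned on the support, it must be incoherent, and $A+A^*$ must be uniformly negative definite. (We write $M^*$ for the transpose.) These conditions exclude many sparse networks, including all those that amplify a perturbation before damping it. We ask what can be learnt without them.

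Let $\|M\|_\infty$ be the largest absolute row sum of $M$, and $|M|_{\max}$ its largest absolute entry. For integers $p,L\ge2$ define
$$\mathcal R(p,L)=\{A:\ \|A\|_\infty\le L,\ \ |A_{ij}|\ge1\text{ whenever }A_{ij}\ne0\},\qquad \mathcal Z(p,L)=\mathcal R(p,L)\cap\mathbb Z^{p\times p}.$$
In-degrees are thus at most $L$, and out-degrees are unrestricted. The unit weight is only a normalization, since $s^{-1/2}x(st)$ solves (1) with drift $sA$. We call $A$ *stable* if all its eigenvalues have real part at most $0$; marginal stability is allowed. Throughout, $C$ and $c$ denote positive absolute constants and $\delta\in(0,1/2)$.

Three features separate these classes from the setting of [1]:

- (i) A stable trajectory can grow exponentially over the whole observation window.
- (ii) The empirical covariance can therefore be exponentially ill conditioned, and the usual guarantees for $\ell_1$ regularization give nothing.
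- (iii) Filtering out the growing component loses information. At high frequency, a symmetric drift $A$ looks the same as $-A$.

### 1.1 Results: Stable networks with integer weights

Our algorithm does not regress. It reads $A-A^*$ and $A^*A$ from the high frequencies of the trajectory, and then uses stability to compute $A$ from these two matrices.

The data are samples $x_t=x(t\eta)$ with spacing $\eta\le c_0/L^2$. By discarding samples we may assume that $\eta>c_0/(2L^2)$ and that $N=T/\eta$ is an integer. Let $\phi_0,\dots,\phi_{N-1}$ be the orthonormal polynomials for counting measure on $\{0,\dots,N-1\}$, with positive leading coefficients. Set
$$Y_n=\frac1{\sqrt\eta}\sum_{t=0}^{N-1}\phi_n(t)(x_{t+1}-x_t),\qquad \gamma_n=\frac\eta2\sqrt{\frac{N^2-n^2}{4n^2-1}} .$$

*Step 1.* With $m=\lceil6LT\rceil$ and $r=\lceil C_0\log L\rceil$, compute for $a=1,2$
$$\widehat D_a=\frac1m\sum_{n=2m}^{3m-1}\ \sum_{\substack{1\le d\le r\\ d\equiv a \bmod 2}}\Big(\frac{d}{a\gamma_n}\Big)^{a}\,Y_{n+d}Y_n^* .\tag{2}$$
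Round $\widehat D_1,\widehat D_2$ to integer matrices $J,V$, and put $W=V-J^2$.

*Step 2.* With $\epsilon=(24p^4L)^{-2p-1}$, find a feasible point within $1/8$ of the optimum of the convex program
$$\text{minimize }\operatorname{Tr}X\quad\text{subject to}\quad X-X^*=J,\quad X^*X\preceq W+\epsilon I.\tag{3}$$
Round its entries to integers and output the result.

**Theorem 1.1.** *There are absolute constants $c_0,C_0,C$ such that the following holds. Let $A\in\mathcal Z(p,L)$ be stable, and let $\mathbb E x_i(0)^2\le\kappa$ for all $i$, where $\kappa\ge1$. If $\eta\le c_0/L^2$ and*
$$T\ge C\Big(L^3(\log L)^5\log\frac p\delta+\log\kappa\Big),\tag{4}$$
*then the algorithm outputs $A$ with probability at least $1-\delta$. Its running time is polynomial in $p$, $L$ and $T$.*

For a trajectory started from rest, (4) depends on $A$ only through $L$. For a stationary trajectory, the stationary law enters only through the logarithm of its largest variance. The order $\log p$ cannot be improved [2]. We do not claim that the dependence on $L$ is optimal.

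### 1.2 Overview of other results

The rest of the paper shows that neither hypothesis of Theorem 1.1 can be dropped. For $x(0)=0$ and a large fixed $L$, the time complexity is as follows.

| | integer weights | real weights |
|---|---|---|
| **stable** | $\Theta(\log p)$ | $\Theta(p)$ |
| **unrestricted** | $\Theta(\log p)$ | infinite |

The two logarithmic cases differ computationally as $L$ grows. In the stable case, a polynomial-time algorithm needs only $T=\mathrm{poly}(L,\log p)$. In the unrestricted case no such algorithm exists, unless sparse parities with low noise can be distinguished from random.

This last statement is our only conditional result. The lower bounds proved here concern trajectories started from rest. We do not settle the case of real weights with a stationary start.

### 1.3 Related work

Sparse drift estimation has been developed well beyond [1], for diffusions [3, 4, 5] and for autoregressions [6, 7]. The bounds in these papers depend on mixing, on spectral or covariance bounds, or on incoherence. They allow real weights, so Theorem 1.1 does not contain them. Under uniform negative definiteness, [2] gives lower bounds of order $\log p$ for sparse networks and $p$ for dense ones. We show that sparse stable networks can already require time of order $p$.

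Identification without mixing is studied for dense matrices in [8, 9, 10], with observation times at least linear in the dimension. Our exhaustive-search bounds use the block small-ball method of [8]. Least squares is known to be inconsistent for repeated explosive roots [9, 11]. Theorem 3.1(c) is a continuous-time obstruction that applies to all estimators. The hard systems of [12] have degenerate noise, whereas ours have unit noise at every node. Mixing-free structure learning was recently achieved for Gaussian Glauber dynamics [13, 14], which are reversible and update one coordinate at a time.

Several ingredients are classical. The matrices $A-A^*$ and $A^*A$ are the reciprocal characteristics of (1), which determine its bridges [15]. The estimator (2) is in the spirit of generalized quadratic variations [16]. The extremal property behind (3) comes from the theory of Riccati inequalities [17].

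Our hardness assumption goes back to [18, 19]; see [20] for a recent account and [21] for low-noise algorithms. Short dependencies among sparse parities were exploited in [19, 22]. Our reduction passes through planted $k$-SUM at low density, which is studied in [23]. Its Gaussian smoothing step is of a kind familiar from [24]. To our knowledge, the reduction from sparse parities to planted $k$-SUM with $k^{C}$-bit numbers, for arbitrary $C$, is new.

## 2 Illustration of the main results

### 2.1 Laplacians and cascades

Let $A=-sI+\Delta$, where $\Delta$ is the negative semidefinite Laplacian of a graph of maximum degree $k\ge2$. For $s=1$, the bound in [1, Theorem 2.1] has order $k^8\log p$. Theorem 1.1 gives $k^3(\log k)^5\log p$. From rest it gives the same bound for $s=0$, where no stationary law exists.

Next let $A=-I+2G$, where $G$ is the adjacency matrix of a directed acyclic graph of bounded in-degree. All eigenvalues equal $-1$. Already on a directed path, $A+A^*$ is indefinite and the stationary variances grow exponentially along the path. From rest, $T=O(\log p)$ still suffices.

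### 2.2 Reflections

The following unstable example underlies all our lower bounds. For a unit vector $u$, write $\mathsf N_{u,\tau}=\mathsf N(0,\,I-(1-\tau^2)uu^*)$.

**Lemma 2.1.** *Let $A=\mu(I-2uu^*)$ with $\mu>0$, and let $x(0)=0$. Given $x(T)$, the trajectory consists of independent scalar Ornstein–Uhlenbeck bridges whose law does not depend on $u$. Moreover $x(T)/s_T\sim\mathsf N_{u,\tau}$, where $\tau=e^{-\mu T}$ and $s_T^2=(e^{2\mu T}-1)/(2\mu)$.*

*Proof.* Let $A$ be any symmetric matrix with $A^2=\mu^2I$. By Girsanov's and Itô's formulas, the density of the path with respect to Wiener measure is
$$\exp\Big\{\tfrac12x(T)^*Ax(T)-\tfrac T2\operatorname{Tr}A-\tfrac{\mu^2}2\int_0^T\|x\|_2^2\,dt\Big\}.$$
So the bridges are those of $A=-\mu I$. The covariance of $x(T)$ is $\int_0^Te^{2tA}dt$, which has the stated form. ∎

Thus the whole trajectory carries one linear relation, $u^*x(T)\approx0$. Observing for longer only adds digits to that relation.

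## 3 Real weights and unstable networks: Statement of the results

In this section $x(0)=0$, and estimators may use the continuous trajectory.

**Theorem 3.1.**

*(a) If $T\ge CL^3(p\log L+\log(1/\delta))$, some estimator recovers the signed support of every stable $A\in\mathcal R(p,L)$ with probability at least $1-\delta$.*

*(b) Let $L\ge300$, $p\ge C$ and $T\le cp$. Every estimator of the graph errs with probability at least $1/2$ on some $A\in\mathcal R(p,L)$ all of whose eigenvalues equal $-4$.*

*(c) Let $L\ge 300$ and $p\ge C$. For every finite $T$, every estimator of the graph errs with probability at least $1/2$ on some $A\in\mathcal R(p,L)$.*

For the computational result we need a definition. A *$d$-sparse noisy parity* on $n$ variables is a pair $(v,\langle v,s\rangle+e\bmod2)$. Here $v\in\{0,1\}^n$ is uniform of weight $d$, the noise $e$ is Bernoulli, and the uniform secret $s\in\{0,1\}^n$ is common to all samples.

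**Assumption (sparse LPN).** *For every constant $d\ge3$ there is $\alpha\in(0,1)$ such that, for every $\varepsilon>0$, no randomized polynomial-time algorithm distinguishes the following with advantage $1/2$ for all large $n$: a list of $n^{d/2-\varepsilon}$ such samples with noise rate $n^{-\alpha}$, and the same list with independent uniform labels.*

An algorithm for (1) may query $x(t)$ at any times in $[0,T]$, to any polynomial number of digits.

**Theorem 3.2.**

*(a) If $T\ge CL^3\log(p/\delta)$, exhaustive least squares recovers every $A\in\mathcal Z(p,L)$ with probability at least $1-\delta$.*

*(b) Assume sparse LPN and fix any integer $a\ge1$. No algorithm running in time polynomial in $p$ and $L$ recovers the graph of every $A\in\mathcal Z(p,L)$ with probability at least $1/2$ from a trajectory of length $T=\lceil L\log p\rceil^a$.*

## 4 Proofs

Notation is local to each subsection. Three technical statements are proved in the appendix.

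### 4.1 Proof of Theorem 1.1

The first step of the algorithm uses neither stability nor integrality.

**Proposition 4.1.** *Let $\|A\|_\infty\le L$, and let $x(0)$, $\eta$ and $T$ be as in Theorem 1.1. With probability at least $1-\delta$,*
$$|\widehat D_1-(A-A^*)|_{\max}<\tfrac12,\qquad|\widehat D_2-(A^2-AA^*+A^{*2})|_{\max}<\tfrac12 .$$

The second step uses stability, but no quantitative form of it.

**Proposition 4.2.** *Let $A$ be stable with $\|A\|_\infty\le L$, and let $J=A-A^*$, $W=A^*A$. Every feasible $X$ within $1/8$ of the optimum of (3) satisfies $|X-A|_{\max}\le1/4$.*

*Proof.* The matrix $P=X-A$ is symmetric and satisfies $A^*P+PA+P^2\preceq\epsilon I$. Since $A$ is feasible, $\operatorname{Tr}P\le1/8$. Along any solution of $\dot y=Ay+u$,
$$\frac d{dt}\,y^*Py\le\epsilon\|y\|_2^2-\|Py\|_2^2+2u^*Py\le\epsilon\|y\|_2^2+\|u\|_2^2 .$$
Hence, if $y(0)=v$ and $y(t)\to0$,
$$-v^*Pv\le\epsilon\int_0^\infty\|y\|_2^2\,dt+\int_0^\infty\|u\|_2^2\,dt.\tag{5}$$

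Fix a unit vector $v$. Put $\mu=1/(8p^3)$ and $\Lambda=pL\ge\|A\|_2$, and let $\chi(s)=\prod_j(s-\lambda_j)$ be the characteristic polynomial of $A$. Define $y$ and $u$ by their Laplace transforms
$$\hat y(s)=\frac{\operatorname{adj}(sI-A)\,v}{\chi(s+\mu)},\qquad\hat u(s)=\Big(\frac{\chi(s)}{\chi(s+\mu)}-1\Big)v .$$
These are real, strictly proper rational functions with poles in $\operatorname{Re}s\le-\mu$, and $(sI-A)\hat y=v+\hat u$. So (5) applies.

On the imaginary axis, each factor $f_j(s)=(s-\lambda_j)/(s+\mu-\lambda_j)$ has modulus at most one. Therefore $|\prod_jf_j-1|\le\sum_j|f_j-1|$. Also
$$\frac1{2\pi}\int|f_j(i\omega)-1|^2d\omega=\frac{\mu^2}{2(\mu-\operatorname{Re}\lambda_j)}\le\frac\mu2 .$$
By Plancherel's theorem, $\int\|u\|_2^2\le p^2\mu/2=1/(16p)$.

Next, $\|\operatorname{adj}(i\omega I-A)\|_2\le(|\omega|+\Lambda)^{p-1}$, while
$$|i\omega+\mu-\lambda_j|\ge\max(\mu,|\omega|-\Lambda)\ge\frac{\mu(|\omega|+\Lambda)}{3\Lambda}.$$
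Thus $\epsilon\int\|y\|_2^2\le\epsilon(3\Lambda/\mu)^{2p}\le1/(16p)$.

By (5), $P\succeq-I/(8p)$. Together with $\operatorname{Tr}P\le1/8$, this gives $\|P\|_2\le1/4$. ∎

*Proof of Theorem 1.1.* On the event of Proposition 4.1, rounding returns $J=A-A^*$ and $V=A^2-AA^*+A^{*2}$ exactly. Hence $W=V-J^2=A^*A$, and by Proposition 4.2 the output is $A$.

The feasible set of (3) has polynomially bounded radius. Within the affine space $X-X^*=J$, it contains a ball of radius $\epsilon/(3pL)$ around $A$. Since $\log(1/\epsilon)=O(p\log(pL))$, the ellipsoid method [25] solves (3) in polynomial time. The algorithm is stopped if this time bound is exceeded. ∎

### 4.2 Proof of Theorems 3.1(a) and 3.2(a)

Fix a row $A_i$. We minimize the least squares cost of [1],
$$\mathcal L(v)=\frac12\int_0^T(v^*x)^2dt-\int_0^Tv^*x\,dx_i,$$
over a finite set $\mathcal N$ of vectors with $\|v\|_1\le L$.

**Lemma 4.3.** *Let $\|A\|_\infty\le L$, $T\ge1$, $\|v\|_1\le L$ and $\|v-A_i\|_2\ge1/2$. Then $\mathcal L(v)-\mathcal L(A_i)\ge cT/L^2$ with probability at least $1-2e^{-cT/L^2}$.*

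For Theorem 3.2(a), let $\mathcal N$ consist of the integer vectors. It contains $A_i$ and has at most $(2p+1)^L$ elements. A union bound over $\mathcal N$ and over the rows proves the claim.

For Theorem 3.1(a), we first bound the growth of a stable system. Newton interpolation at the eigenvalues gives
$$e^{tA}=\sum_{j=0}^{p-1}a_j(t)\prod_{l\le j}(A-\lambda_lI),$$
where $a_j(t)$ is a divided difference of $z\mapsto e^{tz}$ of order $j$. By stability and the Hermite–Genocchi formula, $|a_j(t)|\le t^j/j!$. Since $|\lambda_l|\le L$ and $2LT\ge p$,
$$\sup_{t\le T}\|e^{tA}\|_\infty\le\sum_{j<p}\frac{(2LT)^j}{j!}\le G:=\Big(\frac{2eLT}p\Big)^p .$$
In particular $\mathbb Ex_l(t)^2\le TG^2$ for all $l$ and $t\le T$.

Let $\theta=\delta/(4pLTG)$, and let $\mathcal N$ consist of the vectors with at most $L$ nonzero entries, all in $\theta\mathbb Z$. Rounding $A_i$ towards zero gives $v_0\in\mathcal N$ with
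$$\mathbb E\int_0^T((v_0-A_i)^*x)^2dt\le\Big(\frac{\delta}{4p}\Big)^2 .$$
By Itô's isometry and Markov's inequality, $\mathcal L(v_0)-\mathcal L(A_i)\le1$ except with probability $\delta/(2p)$.

Moreover $\log|\mathcal N|\le CL\,(p\log(2eLT/p)+\log(1/\delta))$. Under the hypothesis on $T$, this is a small multiple of $T/L^2$. By Lemma 4.3 and a union bound, with probability at least $1-\delta$ the minimizer for every row $i$ is at distance less than $1/2$ from $A_i$. Thresholding at $1/2$ gives the signed support. ∎

### 4.3 Proof of Theorem 3.1(b) and (c)

**A three-node core.** Draw $j\in\{1,2\}$ and $\theta\in[\pi/12,\pi/6]$ uniformly. Set $u=\sin\theta\,e_j+\cos\theta\,e_3$ and $M=I-2uu^*$. The nonzero entries of $M$ have modulus in $[1/2,1]$, and its graph determines $j$.

Let $y$ solve (1) with drift $M$. By Lemma 2.1, $g=y(T)/s_T\sim\mathsf N_{u,\tau}$ is sufficient, where $\tau=e^{-T}$. The coordinate $g_{3-j}$ is an independent standard normal. At the point $\rho(\cos\psi,-\sin\psi)$, the density of $(g_j,g_3)$ given $(j,\theta)$ is at least
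$$\frac1{2\pi\tau}\exp\Big\{-\frac{\rho^2}2-\frac{\rho^2(\theta-\psi)^2}{2\tau^2}\Big\}.$$

Take $\rho\in[1,2]$ and $\psi\in[\pi/9,5\pi/36]$. Integrating over $|\theta-\psi|\le\pi\tau/36$ bounds the density given $j$ below by an absolute constant. So the laws of $g$ given $j=1$ and $j=2$ both have density at least $c$ on a fixed neighborhood of $\frac32(\cos\frac\pi8,\cos\frac\pi8,-\sin\frac\pi8)$. Every estimator of $j$ therefore errs with probability at least an absolute constant $c_1>0$, whatever $T$ is.

Choose a constant $K$ with $(1-c_1)^K\le1/4$, and take $K$ independent cores. No estimator finds all $K$ indices with probability above $1/4$. Adding isolated nodes and multiplying the drift by $4$ proves (c).

**Stabilizing the core.** We now make the core stable by a feedback too weak to be seen. Let $n\ge5$ be odd. For $l=1,\dots,(n-1)/2$ put $\lambda_l=-1+2e^{2\pi il/n}$, $\alpha_l=2\operatorname{Re}\lambda_l-10$, and
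$$U_l=\begin{pmatrix}10&\alpha_l-|\lambda_l|^2/10\\10&\alpha_l\end{pmatrix}.$$
This block has eigenvalues $\lambda_l,\bar\lambda_l$, and its entries have modulus in $[8,17]$.

Let $U$ be the $(n-1)\times(n-1)$ matrix with these diagonal blocks, with every subdiagonal entry equal to $10$, and with zeros elsewhere. Then
$$\chi_U(z)=\frac{(z+1)^n-2^n}{z-1},\qquad\big[(zI-U)^{-1}\big]_{n-1,1}=\frac{10^{n-2}}{\chi_U(z)}.$$
The vectors $f_i=e_i-(u_i/u_3)e_3$, $i=1,2$, form a basis of $u^\perp$. Attach two chains $w^1,w^2\in\mathbb R^{n-1}$ to the core, and give the resulting $2n+1$ nodes the drift
$$\dot y=My-\epsilon\sum_{i=1}^2w^i_{n-1}f_i,\qquad\dot w^i=Uw^i+10\,y_i\,e_1,\qquad\epsilon=10\cdot5^{-n}.\tag{6}$$

The subspace $u^*y=0$ is invariant, and the eigenvalue on the quotient is $-1$. On this subspace $\dot y_i=y_i-\epsilon w^i_{n-1}$ for $i=1,2$. The system thus splits into two loops, each with characteristic polynomial
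$$(z-1)\chi_U(z)+\epsilon10^{n-1}=(z+1)^n.$$
Every eigenvalue of (6) is therefore $-1$.

**Removing the small weights.** For $i=1,2$, replace the coordinates $(y_i,w^i_{n-1})$ by $(y_i\pm w^i_{n-1})/\sqrt2$. This is a fixed orthogonal map, so the noise remains standard. The entries that change are of three kinds:

- The $2\times2$ block of pair $i$ has entries within $\epsilon$ of $(M_{ii}\pm\alpha_{(n-1)/2})/2$.
- Entries joining a pair to the rest of its chain are zero or have modulus at least $8/\sqrt2$.
- Entries joining $y_3$ and pair $i$ vanish if $i\ne j$. If $i=j$, they have modulus at least $1/(2\sqrt2)-\epsilon$.

Hence all nonzero entries have modulus at least $1/4$, and the graph still determines $j$. Absolute row sums are at most $37$ before the rotation and at most $74$ after it. Four times the rotated drift belongs to $\mathcal R(2n+1,300)$.

**The feedback is invisible.** Suppose first that $\epsilon$ is replaced by $0$. Then $y$ is the autonomous core, and the law of the chains given $y$ does not depend on $u$. Estimating $j$ is exactly as hard as before.

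In that model every coordinate has second moment at most $Te^{74T}$. By Girsanov's theorem, the relative entropy of its law with respect to the law of (6) is at most $C\epsilon^2T^2e^{74T}$. For $T\le n/40$ this tends to zero as $n\to\infty$, uniformly in $u$.

Take $K$ independent copies, with $n$ the largest odd integer such that $K(2n+1)\le p$. Give each remaining node the drift $-x_i$. By Pinsker's inequality, every estimator succeeds with probability at most $1/4+o(1)$. Multiplying the drift by $4$ proves (b) for $T\le n/160$. ∎

### 4.4 Proof of Theorem 3.2(b)

Suppose that a learner exists for some $a$. Put $j=8a+36$ and $d=2j+10$, and let $\alpha$ be given by the assumption for arity $d$. We will distinguish noisy parities on $n_0\to\infty$ variables. Implicit constants may depend on $a$ and $\alpha$.

Let $n=\lfloor n_0/d\rfloor$ and $\nu=n_0^{-\alpha}$. Let $h$ be the largest even integer at most $n^{\alpha/j}$, and set
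$$\ell=\big\lceil2(4n)^{d/2}(6/h)^{j/4}\big\rceil,\qquad p=2h\ell,\qquad L=3h.$$
Divide $[p]$ into $2h$ blocks of size $\ell$. A *transversal* $S=(t_1,\dots,t_{2h})$ picks one index from each block. Its sign vector $\beta$ equals $+1$ at $t_1,\dots,t_h$, equals $-1$ at $t_{h+1},\dots,t_{2h}$, and vanishes elsewhere.

The hard networks are
$$A_S=hI-\beta\beta^*\in\mathcal Z(p,L).$$
They have the form in Lemma 2.1, and the graph of $A_S$ determines $S$. The learner therefore solves a planted subset sum problem.

**Lemma 4.4.** *For large $n$ there are $q=2^B$, with $B\le h^{a+2}$, and a polynomial-time algorithm $\mathcal B$ with the following property. For every transversal $S$, if $g$ is uniform on $\{g\in\mathbb Z_q^p:\beta^*g=0\}$, then $\mathcal B(g)=S$ with probability at least $1/(8h)$.*

A *$q$-sample* is a pair $(r,y)$ with $r$ uniform in $[n]^d$. In the *null* case, $y$ is independent and uniform in $\mathbb Z_q$. In the *planted* case,
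$$y=\sum_{l=1}^ds_l(r_l)+e.$$
Here the uniformly random functions $s_l:[n]\to\mathbb Z_q$ are common to all samples, and $e$ has independent Bernoulli$(\nu)$ binary digits.

**A test for $q$-samples.** The test hides a transversal in a vector $g$ and checks whether $\mathcal B$ finds it. In the planted case there will be too many equally plausible transversals for any algorithm to do so.

1. Choose $S$ uniformly. Define involutions of $[h]$ by $\pi_1=(1\,2)(3\,4)\cdots$ and $\pi_2=(2\,3)\cdots(h\,1)$. Let $\pi_3,\dots,\pi_{j+2}$ be independent uniform involutions without fixed points. Let $\pi_l$ be the identity for $l>j+2$.
2. For each $i\in[h]$, take the first of $n^{j+3}$ fresh samples that has $r_l=\min(i,\pi_l(i))$ for all $l\le j+2$. Call it $(r^i,y^i)$. Reject if some $i$ has no such sample, which has probability at most $he^{-n}$.
3. Build an array $R$ with $p$ rows and $d$ columns over the alphabet $[n]\times\{0,1\}$. With $w^i_l=(r^i_l,\mathbf 1\{i>\pi_l(i)\})$, set
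$$R_{t_i,l}=w_l^i,\qquad R_{t_{h+i},l}=w_l^{\pi_l(i)},\qquad y_{t_i}=y_{t_{h+i}}=y^i .$$
For each $t\notin S$, take a fresh sample $(r,y)$ and set $y_t=y$. Form row $t$ by attaching independent uniform bits to the entries of $r$.
4. Choose uniform functions $\omega_l:[n]\times\{0,1\}\to\mathbb Z_q$, and put $g_t=y_t+\sum_l\omega_l(R_{t,l})$. Accept if $\mathcal B(g)=S$.

Deleting the attached bits from row $t_i$ or row $t_{h+i}$ gives $r^i$ in both cases.

**The null case.** The values $g_t$ for $t\notin\{t_{h+1},\dots,t_{2h}\}$ are independent, uniform, and independent of $\omega$. Moreover
$$g_{t_i}-g_{t_{h+i}}=\sum_{l\le j+2}\big(\omega_l(w^i_l)-\omega_l(w_l^{\pi_l(i)})\big).$$
This is the divergence at $i$ of a uniform $\mathbb Z_q$-valued flow on the multigraph with edges $\{i,\pi_l(i)\}$, $l\le j+2$. The edges from $\pi_1$ and $\pi_2$ make this graph connected. So the divergence is uniform among vectors with zero sum.

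Thus, given $S$, the vector $g$ is uniform subject to $\beta^*g=0$. The test accepts with probability at least $(1-o(1))/(8h)$.

**The planted case.** Now
$$g_t=\sum_l\tilde s_l(R_{t,l})+e_t,\qquad\tilde s_l(v,b)=s_l(v)+\omega_l(v,b).$$
The functions $\tilde s_l$ are uniform and independent of $(R,S)$. We make two changes to the experiment:

- Replace the repeated noises $e_{t_{h+i}}=e_{t_i}$ by independent ones. This costs at most $2hB\nu$ in total variation.
- Condition on $r^1_l,\dots,r^h_l$ being distinct for every $l>j+2$. This costs at most $dh^2/n$.

Now $i\mapsto w^i_l$ is injective for every $l$. The law of $g$ given $(R,S)$ depends only on $R$, and is unchanged by permuting the alphabet of any column. Apply independent uniform permutations to these alphabets, and call the result $R'$. Then $S\to R'\to g$ is a Markov chain.

Given $S$, the rows of $R'$ outside $S$ are independent, uniform, and independent of the rows in $S$. The rows in $S$ determine $d$ uniform injections and $j$ uniform fixed-point-free involutions, all independent. Each value of these rows therefore has probability at most $n^{-dh}((h-1)!!)^{-j}$, and $(h-1)!!\ge(h/6)^{h/2}$. The probability of guessing $S$ from $R'$ is at most
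$$\sum_{R_0}\max_{S_0}\mathbb P(R'=R_0,S=S_0)\le\ell^{-2h}(2n)^{2dh}n^{-dh}(6/h)^{jh/2}\le4^{-h}.$$

So the test accepts with probability at most $4^{-h}+2hB\nu+dh^2/n=o(1/h)$. Its acceptance probabilities in the two cases differ by at least $1/(10h)$. It uses at most $p+hn^{j+3}=O(p)$ samples.

**From parities to $q$-samples.** Fix $d$ disjoint groups of $n$ variables, and keep the parities with one variable in each group. This keeps a constant fraction of them, and yields samples $(r,b)$ of the above form with modulus $2$.

For $0\le t\le B$, let $\mathcal H_t$ be the law of planted $q$-samples with an independent uniform multiple of $2^t$ added to each label. Then $\mathcal H_0$ is the null law and $\mathcal H_B$ is the planted law. Given $t<B$, transform each $(r,b)$ into
$$\Big(r,\ \sum_ls'_l(r_l)+e'+2^tb+2^{t+1}z\ \bmod q\Big).$$
Here $s'$ is common to the samples and has uniform $t$-digit values. The noise $e'$ has $t$ fresh Bernoulli$(\nu)$ digits, and $z$ is fresh and uniform in $\mathbb Z_q$.

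Uniform labels $b$ give $\mathcal H_t$. Noisy parities give $\mathcal H_{t+1}$, because their secret and noise supply the digit of weight $2^t$. Choosing $t$ uniformly and applying the test therefore distinguishes parities with advantage at least $1/(10hB)$.

Finally, split the input into $O(h^2B^2)$ batches. Within each batch, add to the labels the parities of a fresh uniform secret. This makes the batches independent. Compare the acceptance frequency on them with that on simulated null batches. By Hoeffding's inequality, the resulting advantage exceeds $1/2$. The total number of samples is
$$O(h^2B^2p)=O\big(n^{d/2}h^{2a+7-j/4}\big)=O\big(n^{d/2}h^{-2}\big),$$
which is at most $n_0^{d/2-\alpha/j}$ for large $n_0$. This contradicts the assumption. ∎

## References

[1] J. Bento, M. Ibrahimi, A. Montanari. Learning networks of stochastic differential equations. NIPS, 2010.

[2] J. Bento, M. Ibrahimi, A. Montanari. Information theoretic limits on learning stochastic differential equations. arXiv:1103.1689.

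[3] J. Bento, M. Ibrahimi. Support recovery for the drift coefficient of high-dimensional diffusions. arXiv:1308.4077.

[4] S. Gaïffas, G. Matulewicz. Sparse inference of the drift of a high-dimensional Ornstein–Uhlenbeck process. J. Multivariate Anal., 2019.

[5] G. Ciołek, D. Marushkevych, M. Podolskij. On Dantzig and Lasso estimators of the drift in a high dimensional Ornstein–Uhlenbeck model. Electron. J. Stat., 2020.

[6] S. Basu, G. Michailidis. Regularized estimation in sparse high-dimensional time series models. Ann. Statist., 2015.

[7] S. Fattahi, N. Matni, S. Sojoudi. Learning sparse dynamical systems from a single sample trajectory. arXiv:1904.09396.

[8] M. Simchowitz, H. Mania, S. Tu, M. Jordan, B. Recht. Learning without mixing. COLT, 2018.

[9] T. Sarkar, A. Rakhlin. Near optimal finite time identification of arbitrary linear dynamical systems. ICML, 2019.

[10] R. Sadeghi Hafshejani, M. K. Shirani Faradonbeh. On the effect of instability on learning continuous-time linear control systems. arXiv:2409.11327.

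[11] P. Phillips, T. Magdalinos. Inconsistent VAR regression with common explosive roots. Econometric Theory, 2013.

[12] A. Tsiamis, G. Pappas. Linear systems can be hard to learn. arXiv:2104.01120.

[13] E. Shen, T. Wu, M. Majid, A. Moitra. Learning Gaussian graphical models from a Glauber trajectory without mixing. arXiv:2606.31230.

[14] V. Tirukkonda, G. Dasarathy. Mixing-free and signal-optimal learning of Gaussian graphical models from Glauber dynamics. arXiv:2607.18559.

[15] J. M. C. Clark. A local characterization of reciprocal diffusions. Applied Stochastic Analysis, 1991.

[16] J. Istas, G. Lang. Quadratic variations and estimation of the local Hölder index of a Gaussian process. Ann. Inst. H. Poincaré Probab. Statist., 1997.

[17] J. C. Willems. Least squares stationary optimal control and the algebraic Riccati equation. IEEE Trans. Automat. Control, 1971.

[18] M. Alekhnovich. More on average case vs approximation complexity. FOCS, 2003.

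[19] B. Applebaum, B. Barak, A. Wigderson. Public-key cryptography from different assumptions. STOC, 2010.

[20] A. Bogdanov, A. Rosen, K. Z. Tan. Sample efficient search to decision for kLIN. CRYPTO, 2025.

[21] K. Bangachev. A short note on algorithms for the noisy k-XOR problem. arXiv:2610.27147.

[22] U. Feige, J. H. Kim, E. Ofek. Witnesses for non-satisfiability of dense random 3CNF formulas. FOCS, 2006.

[23] S. Agrawal, S. Saha, N. Schwartzbach, A. Vanukuri, P. Vasudevan. k-SUM in the sparse regime. arXiv:2304.01787.

[24] J. Bruna, O. Regev, M. J. Song, Y. Tang. Continuous LWE. STOC, 2021.

[25] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[26] W. Gautschi. *Orthogonal Polynomials: Computation and Approximation*. Oxford, 2004.

[27] M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-gaussian concentration. Electron. Commun. Probab., 2013.

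## A Supplementary materials

### A.1 Proof of Proposition 4.1

We choose $c_0$ small, then $C_0$ large, and then the constant in (4) large. We repeatedly use the inequality $|MXM'^*|_{\max}\le\|M\|_\infty|X|_{\max}\|M'\|_\infty$.

**An exact recurrence.** The samples satisfy $x_{t+1}=e^{\eta A}x_t+w_t$, with independent noises $w_t\sim\mathsf N(0,\int_0^\eta e^{sA}e^{sA^*}ds)$. Multiplying by $2(I+e^{\eta A})^{-1}$ gives
$$x_{t+1}-x_t=\eta F\,\frac{x_t+x_{t+1}}2+\tilde w_t,\qquad F=\frac2\eta\tanh\frac{\eta A}2 .\tag{7}$$
The $\tilde w_t$ are independent $\mathsf N(0,\eta\Sigma)$, where
$$\Sigma=\operatorname{sech}\frac{\eta A}2\,\Big(\frac1\eta\int_{-\eta/2}^{\eta/2}e^{sA}e^{sA^*}ds\Big)\operatorname{sech}\frac{\eta A^*}2 .$$
Expanding in power series,
$$\|F-A\|_\infty\le C\eta^2L^3,\qquad|\Sigma-I|_{\max}\le C\eta^2L^2.\tag{8}$$
In particular $\|F\|_\infty\le2L$ and $|\Sigma|_{\max}\le2$.

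Define $(Kf)(t)=\frac12\sum_s\operatorname{sign}(t-s)f(s)$ on $\{0,\dots,N-1\}$. The sequence $(x_t+x_{t+1})/2$ equals the constant $(x_0+x_N)/2$ plus $K$ applied to the increments.

The operator $K$ is skew-symmetric, and $(Kf)(t+1)-(Kf)(t)=(f(t)+f(t+1))/2$. So it sends a monic polynomial of degree $n-1$ to a polynomial of degree $n$ with leading coefficient $1/n$. Hence the matrix $\Gamma$ of $\eta K$ in the basis $(\phi_n)$ is skew-symmetric and tridiagonal.

Consecutive monic orthogonal polynomials have squared norms in the ratio $n^2(N^2-n^2)/(4(4n^2-1))$; see [26]. It follows that $\Gamma_{n,n-1}=\gamma_n$. Pairing (7) with $\phi_n$ for $n\ge1$ removes the constant and gives
$$Y_n=\xi_n+F(\Gamma Y)_n,\tag{9}$$
where the $\xi_n$ are independent $\mathsf N(0,\Sigma)$.

For small $c_0$ we have $N\ge10m$. The formula for $\gamma_n$ then shows that, for $m\le n\le5m$,
$$\frac cL\le\gamma_n\le\frac1{18L},\qquad|\gamma_{n+1}-\gamma_n|\le\frac C{Lm}.\tag{10}$$

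**Removing the growing component.** For $2m\le n\le4m$, iterate (9) $m$ times:
$$Y_n=Z_n+F^m(\Gamma^mY)_n,\qquad Z_n=\sum_{i<m}F^i(\Gamma^i\xi)_n .$$
By (10), $\|Y_n-Z_n\|_\infty\le4^{-m}\max_{n'}\|Y_{n'}\|_\infty$.

Since $\mathbb Ex_i(t)^2\le(\kappa+T)e^{2LT}$, Parseval's identity gives
$$\mathbb E\sum_n\|Y_n\|_2^2\le4pT\eta^{-2}(\kappa+T)e^{2LT}.$$
Also $4^{-m}\le e^{-8LT}$. By Markov's inequality and (4), with probability at least $1-\delta/3$,
$$\max_{2m\le n\le4m}\|Y_n-Z_n\|_\infty\le e^{-LT}.\tag{11}$$
Let $\widetilde D_a$ denote (2) with $Z$ in place of $Y$.

**Bias.** Skew-symmetry of $\Gamma$ gives
$$\mathbb EZ_{n+d}Z_n^*=\sum_{l<2m}(\Gamma^l)_{n+d,n}D_l,\qquad D_l=\sum_{\substack{i+j=l\\ i,j<m}}(-1)^jF^i\Sigma F^{*j}.$$
Here $|D_l|_{\max}\le2(l+1)(2L)^l$. By (8), $D_1$ and $D_2$ are entrywise within $C\eta^2L^4\le1/12$ of the two matrices in the proposition.

Let $c_{l,d}$ be the coefficient of $\zeta^d$ in $(\zeta-\zeta^{-1})^l$. The entry $(\Gamma^l)_{n+d,n}$ is a signed sum over at most $2^l$ paths, all within $[m,5m]$. Replacing every $\gamma$ along a path by $\gamma_n$ and using (10),
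$$\big|(\Gamma^l)_{n+d,n}-c_{l,d}\gamma_n^l\big|\le\frac{Cl^2}m(9L)^{-l}.$$

Differentiate $(2\sinh\theta)^l=\sum_dc_{l,d}e^{d\theta}$ once and twice at zero. Since $c_{l,-d}=(-1)^lc_{l,d}$, and $c_{l,d}=0$ unless $d\equiv l\bmod 2$, we obtain
$$\sum_{d\ge1,\ d\equiv a \bmod 2}(d/a)^ac_{l,d}=\mathbf 1\{l=a\},\qquad a=1,2.$$
For $l\le r$, restricting this sum to $d\le r$ changes nothing. For $l>r$, the restricted sum is at most $r^22^l$ in modulus. Therefore
$$|\mathbb E\widetilde D_a-D_a|_{\max}\le CL^2r^2\Big(\sum_{l>r}(l+1)(2/9)^l+\frac1m\sum_{l}(l+1)^3(2/9)^l\Big)\le CL^2r^2\Big(2^{-r}+\frac1m\Big)\le\frac1{12}.$$

**Fluctuations.** Fix a coordinate $i$ and a unit vector $v$ supported on $[2m,4m]$. By (10), the standard deviation of $\sum_nv_nZ_{n,i}$ is at most
$$\sum_{j<m}\|\Gamma^jv\|_2\,(F^j\Sigma F^{*j})_{ii}^{1/2}\le\sqrt2\sum_{j\ge0}(2/9)^j\le2 .$$
Thus $(Z_{n,i})_n=G_ig$, where $g$ is a standard Gaussian vector common to all $i$ and $\|G_i\|_2\le2$.

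The $(i,i')$ entry of $\widetilde D_a$ is $g^*G_i^*HG_{i'}g$, where $H$ holds the coefficients in (2). It has at most $mr$ nonzero entries, with at most $r$ in each row and column. Each is bounded by $CL^2r^2/m$. Hence
$$\|H\|_F^2\le CL^4r^5/m,\qquad\|H\|_2\le CL^2r^3/m .$$

The Hanson–Wright inequality [27] states that
$$\mathbb P\{|g^*Qg-\operatorname{Tr}Q|>t\}\le2\exp\{-c\min(t^2/\|Q\|_F^2,\ t/\|Q\|_2)\}.$$
So all entries of $\widetilde D_1$ and $\widetilde D_2$ are within $1/12$ of their means, except with probability $4p^2e^{-cm/(L^4r^5)}\le\delta/3$.

Finally, all $|Z_{n,i}|\le T$ except with probability $Cpme^{-T^2/8}\le\delta/3$. On this event and (11),
$$|\widehat D_a-\widetilde D_a|_{\max}\le CL^2r^3Te^{-LT}\le1/12.$$
The four errors add up to at most $1/3$. ∎

### A.2 Proof of Lemma 4.3

Put $\Delta=v-A_i$, $V=\int_0^T(\Delta^*x)^2dt$ and $M=\int_0^T\Delta^*x\,db_i$. Then $\mathcal L(v)-\mathcal L(A_i)=V/2-M$.

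Let $h=1/(16L^2)$. For $s\le h$ we have $\|e^{sA^*}\Delta-\Delta\|_2\le2L(e^{sL}-1)\le1/4$. Given the past at time $t$, the integral $\int_t^{t+h}\Delta^*x\,ds$ is therefore Gaussian with variance
$$\int_0^h\Big\|\int_0^se^{uA^*}\Delta\,du\Big\|_2^2ds\ge\frac{h^3}{48}.$$

By Cauchy–Schwarz, each interval of length $h$ contributes at least $ch^2$ to $V$ with conditional probability at least $1/2$. Azuma's inequality gives $V\ge V_0:=cTh$ except with probability $e^{-cT/h}$.

The exponential supermartingale satisfies $\mathbb Ee^{M/4-V/32}\le1$. Hence $\mathbb P\{M\ge V/4,\ V\ge V_0\}\le e^{-V_0/32}$. Outside these two exceptional events, $V/2-M\ge V_0/4$. ∎

### A.3 Proof of Lemma 4.4

Let $u=\beta/\sqrt{2h}$, so that $A_S=h(I-2uu^*)$. With $T=\lceil L\log p\rceil^a$, set
$$\tau=e^{-hT},\qquad\theta^2=\frac{h\tau^2}{1-\tau^2},\qquad B=\lceil\log_2(p/\theta^2)\rceil .$$
Then $B=O(hT)$, which is at most $h^{a+2}$ for large $n$. Write $\varphi_s$ for the $\mathsf N(0,s)$ density.

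**Smoothing.** Form $v=g/q+\theta\zeta\bmod1$, with $\zeta$ standard Gaussian. The density of $v$ on the torus has Fourier coefficients
$$e^{-2\pi^2\theta^2\|\xi\|_2^2}\,\mathbf 1\{\xi\in\mathbb Z\beta+q\mathbb Z^p\}.$$
Keeping only $\xi\in\mathbb Z\beta$ gives the probability density
$$\rho(v)=\sum_{t\in\mathbb Z}\varphi_{2h\theta^2}(\beta^*v+t).$$
Every discarded frequency has $\|\xi\|_\infty\ge q/2$. The two densities therefore differ uniformly by at most
$$e^{-\pi^2\theta^2q^2/4}\sum_{\xi\in\mathbb Z^p}e^{-\pi^2\theta^2\|\xi\|_2^2}\le e^{-2p^2/\theta^2}(1+1/\theta)^p\le e^{-p}.$$

**Lifting.** Independently for each $i$, draw $z_i\in v_i+\mathbb Z$ with probability proportional to $\varphi_h(z_i)$. By Poisson summation, each normalizing constant is $1+O(e^{-h})$, and $pe^{-h}\to0$. If $v$ has density $\rho$, then $z$ has density at least
$$(1-o(1))\,\varphi_{2h\theta^2}(\beta^*z)\prod_i\varphi_h(z_i).$$
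This expression equals $(1-o(1))(4\pi h(h+\theta^2))^{-1/2}$ times the density of $\sqrt h\,\mathsf N_{u,\tau}$. The prefactor exceeds $0.28/h$ for large $n$.

**Running the learner.** Set $x(T)=s_Tz/\sqrt h$, and answer the learner's queries by sampling the bridges of Lemma 2.1. This does not require knowledge of $S$. Output the transversal indicated by the learner's graph.

All the laws sampled are explicit Gaussians or discrete Gaussians. Polynomially many digits make the simulation error $o(1/h)$. The success probability is thus at least $0.14/h-e^{-p}-o(1/h)\ge1/(8h)$. ∎
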